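\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Comp}{\mathbb{K}}
\newcommand{\Adj}{\mathbb{L}}
\newcommand{\E}{\EuScript{E}}
\newcommand{\F}{\EuScript{F}}
\newcommand{\G}{\EuScript{G}}
\newcommand{\K}{\EuScript{K}}
\newcommand{\RR}{\EuScript{R}}
\newcommand{\Hg}{\hat{\EuScript{H}}}
\newcommand{\qq}{\mathrm{q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1 \mid #2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

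\begin{document}

\title[Generalized homomorphisms beyond proper actions]{Equivariant Kasparov theory and generalized homomorphisms beyond proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a second countable locally compact group. Meyer has described $KK^G(A,B)$ by equivariant homomorphisms on Cuntz's algebra $\qq A$ when the action on $A$ is proper, in particular after tensoring $A$ with $\Comp(L^2G)$. We prove this description for a strictly larger class of actions on separable algebras.

We then ask which unitary representations may take the place of $L^2G$. For a group with property~(T), they are exactly the square-integrable ones. For the automorphism group of a regular tree, they are exactly the mixing ones. For $SO(n,1)$ and $SU(n,1)$ all tempered representations work, and the mixing ones are exactly those for which every class comes from a homomorphism.
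\end{abstract}
\maketitle

\section{Introduction}

This article is about the range of validity of the equivariant Cuntz picture of Kasparov theory. We begin with what is known.

Cuntz \cite{Cuntz} identifies $KK(A,B)$ with the set of homotopy classes of homomorphisms from $\qq A$, the kernel of the folding map $A*A\to A$, to the stabilization of $B$. Let $G$ be a locally compact group and put $\Comp_G:=\Comp(L^2G\otimes\ell^2\N)$. Meyer \cite[Theorems 5.5 and 8.7]{Meyer} proves
\begin{equation}\label{eq:picture}
KK^G(A,B)\cong[\qq A,\Comp_G\otimes B]\cong[\Comp_G\otimes\qq A,\Comp_G\otimes B]
\end{equation}
if the action on $A$ is proper in the sense of Exel and Rieffel \cite{Rieffel}. The brackets denote homotopy classes of equivariant homomorphisms. An arbitrary algebra is first made proper by tensoring it with $\Comp(L^2G)$.

Later work keeps this hypothesis or this stabilization. Nest and Voigt \cite{NV} treat regular quantum groups, Cuntz and Gabe \cite{CG} construct the product in this picture, and Bhattacharjee and Forough \cite{BF} use properness to describe $KK^G$ by extensions. The picture of Thomsen \cite{Thomsen} needs no stabilization of $A$, but it involves cocycles. We know of no earlier extension of \eqref{eq:picture} to non-proper algebras of compact operators.

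Meyer's proof makes the Fredholm operator of a Kasparov triple equivariant by a compact perturbation. We show that this method goes no further: if it works for all essential triples over $A$, then $A$ is proper (Theorem~\ref{the:AE}). Nevertheless, \eqref{eq:picture} holds for more algebras. We call $A$ \emph{almost proper} if its unit class can be deformed equivariantly, in a controlled way, onto a square-integrable module. Our main result is that \eqref{eq:picture} and its graded version hold for all separable almost proper algebras (Theorem~\ref{the:main}). The tool is a Kasparov product with an exactly equivariant operator (Proposition~\ref{pro:product}).

To measure the gain, we ask which unitary representations $H$ can be used instead of $L^2G$. We call $H$ \emph{stabilizing} if the Cuntz picture holds for all algebras $\Comp(H)\otimes A$. We call it \emph{weakly stabilizing} if at least every class over these algebras comes from a homomorphism on $\qq(\Comp(H)\otimes A)$. For every group,
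$$
\text{square-integrable}\ \Longrightarrow\ \text{stabilizing}\ \Longrightarrow\ \text{weakly stabilizing}\ \Longrightarrow\ \text{mixing}.
$$
The first implication is Meyer's theorem, and the last is Proposition~\ref{pro:mixing}. Both bounds are attained. If $G$ has property~(T), the first three conditions are equivalent (Theorem~\ref{the:T}). If $G$ is the automorphism group of a regular tree, the last three are equivalent (Theorem~\ref{the:tree}), so that even non-tempered representations can be stabilizing.

For $SO(n,1)$ and $SU(n,1)$, every tempered representation is stabilizing and every mixing one is weakly stabilizing. This determines the weakly stabilizing representations of all connected simple Lie groups with finite center (Theorem~\ref{the:Lie}). Already $\Z$ has a stabilizing representation with singular spectrum (Corollary~\ref{cor:Z}).

We do not obtain a necessary and sufficient condition for \eqref{eq:picture} for all groups and algebras. We also leave open whether the non-tempered mixing representations of $SO(n,1)$ and $SU(n,1)$ are stabilizing.

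\section{Notation and Conventions}

Throughout, $G$ is a second countable locally compact group. All C$^*$-algebras are complex, $\Z_2$-graded, and carry a continuous action of $G$. The algebras $A$, $D$ and $P$ are separable, and $B$ is $\sigma$-unital. Tensor products are spatial and graded, and commutators are graded. Hilbert modules are equivariant and countably generated, with inner products linear in the second variable. We write $\equiv$ for equality modulo compact operators.

A \emph{representation} is a non-zero, separable, trivially graded unitary representation of $G$. It is \emph{mixing} if its matrix coefficients vanish at infinity. It is \emph{tempered} if it is weakly contained in $L^2G$.

\subsection{Square-integrable modules}
Let $\Hg_B:=L^2(G\times\Z_2,B)^\infty$. We write $\E\subset\Hg_B$ if there is an even, equivariant, isometric module map $\E\to\Hg_B$, not necessarily adjointable. An element $\xi\in\E$ is \emph{square-integrable} if, for every $\eta\in\E$, the function
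$$
(\Gamma_\xi\eta)(g):=\ip{g\xi}{\eta}
$$
defines an element of $L^2(G,B)$, in the sense that its cut-offs to compact sets converge. Then $\Gamma_\xi$ is adjointable and equivariant, $\Gamma_\xi^*f=\int g\xi\cdot f(g)\,dg$, and $\xi$ lies in the closure of the range of $\Gamma_\xi^*$. The module is \emph{square-integrable} if such elements are dense. An algebra is \emph{proper} if it is square-integrable as a module over itself. We quote from \cite[Section 8]{Meyer}:
\begin{enumerate}
\item[(M1)] $\E$ is square-integrable iff $\Comp(\E)$ is proper iff $\E$ is a direct summand of $\Hg_B$. A module on which a proper algebra acts essentially is square-integrable.
\end{enumerate}

\subsection{Special Kasparov triples}
Let $L$ be a non-zero separable graded $G$-Hilbert space. A Kasparov triple $(\E,\phi,F)$ is \emph{$L$-special} if $F$ is an equivariant symmetry and $L\otimes\E\subset\Hg_B$. For $L=\C$ it is called \emph{special}; special triples are $L$-special. Let $KK^G_{s,L}(A,B)$ be the set of $L$-special triples modulo $L$-special homotopy. Such homotopies can be concatenated because any two embeddings into $\Hg_B$ are homotopic \cite[Lemma 4.3]{Meyer}. We use \cite[Propositions 3.4, 5.4 and 8.6]{Meyer}:
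\begin{enumerate}
\item[(M2)] Let $P$ be proper. If $(\E,\phi,F)$ is an essential triple for $P,B$, then $\E\subset\Hg_B$ and $F$ has an equivariant compact perturbation. Every triple for $P,B$ is homotopic to a special one, and homotopic $L$-special triples are $L$-specially homotopic.
\item[(M3)] For all $A$, there is a natural bijection
$$KK^G_{s,L}(A,B)\cong[\Comp(L)\otimes\chi A,\Comp(\Hg_B)],$$
where $\chi A$ is Haag's graded analogue of $\qq A$. If $A$, $B$ and $L$ are trivially graded, then also $KK^G_{s,L}(A,B)\cong[\Comp(L)\otimes\qq A,\Comp_G\otimes B]$.
\end{enumerate}
Accordingly, a representation $H$ is \emph{stabilizing} if the map
$$
KK^G_{s,L}(\Comp(H)\otimes A,B)\to KK^G(\Comp(H)\otimes A,B)\cong KK^G(A,B)
$$
is bijective for all $A,B,L$. It is \emph{weakly stabilizing} if this map is surjective for $L=\C$ and all $A,B$.

\subsection{Two standard devices}\label{sec:devices}
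An equivariant self-adjoint Fredholm operator $F$ can be turned into an equivariant symmetry. We cut it to a contraction by functional calculus, add $\E^\op$ with the zero representation, and use
$$
\begin{pmatrix}F&(1-F^2)^{1/2}\\(1-F^2)^{1/2}&-F\end{pmatrix}.
$$
We call this \emph{doubling}. It does not change the class in $KK^G$.

Secondly, a bounded sequence in $\Comp(\E)$ that tends to $0$ pointwise on $\E$ tends to $0$ weakly. Hence convex combinations of its tails have arbitrarily small norm. The same applies to finitely many sequences at once. We call this the \emph{convexity argument}; it is the usual way to produce quasi-central approximate units.

\section{Equivariant Kasparov products}

We call a Hilbert $A,P$-bimodule $\RR$ \emph{tame} if it is square-integrable and there is an even, equivariant, positive $w\in\Adj(\RR)$ with dense range such that $wa$ is compact for all $a\in A$.

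For representations $\K$ and $H$, we say that $\K\otimes H$ is tame if the $\Comp(H)$-bimodule $\K\otimes\Comp(H)$ is. Its adjointable operators are the bounded operators on $\K\otimes H$. If $T$ is defined on $\K\otimes H$ and $\xi\in H$, let $T|_\xi$ be the operator $\eta\mapsto T(\eta\otimes\xi)$ on $\K$. Then $Ta$ is compact for all $a\in\Comp(H)$ iff $T|_\xi$ is compact for a total set of vectors $\xi$.

\begin{lemma}\label{lem:tame}
Suppose that the representation $\K\otimes H$ is generated by square-integrable vectors $v$ for which all $\Gamma_v|_\xi$ are compact. Then $\K\otimes H$ is tame. This applies if $\K$ is square-integrable and $H$ is mixing.
\end{lemma}

\begin{proof}
Choose a generating sequence $(v_i)$ of such vectors. Their translates are square-integrable, and we may take $w=\sum\epsilon_i\Gamma_{v_i}^*\Gamma_{v_i}$ with small $\epsilon_i>0$.

If $\delta\in\K$ is square-integrable, so is $v=\delta\otimes\xi'$. Moreover, $\Gamma_v|_\xi=\varphi\cdot\Gamma_\delta$ with $\varphi(g)=\ip{g\xi'}{\xi}$. This operator is compact for $\varphi\in C_0(G)$ because it is Hilbert--Schmidt for $\varphi\in C_c(G)$.
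\end{proof}

The next proof adapts Higson's proof \cite{Higson} of Kasparov's technical theorem. The difference is that all approximate units are equivariant. They are then compact only after multiplication by $A$.

\begin{proposition}\label{pro:product}
Let $(\RR,\pi,S)$ be a Kasparov triple for $A,P$, where $\RR$ is tame and $S$ is an equivariant symmetry. Let $(\F,\rho,F)$ be any Kasparov triple for $P,B$, and let $\G:=\RR\otimes_\rho\F$. Then $\G\subset\Hg_B$, and there is an equivariant self-adjoint $F$-connection $\Phi$ such that $(\G,\pi\otimes1,\Phi)$ is a Kasparov product of the two triples.
\end{proposition}

\begin{proof}
We regard operators on $\RR$ as operators on $\G$ and omit $\pi$. The proper algebra $J:=\Comp(\RR)$ acts essentially on $\G$. Any $F$-connection gives a Kasparov triple for $J,B$ on $\G$ \cite[18.3]{Blackadar}. By (M2), $\G\subset\Hg_B$ and there is an equivariant, odd, self-adjoint $F$-connection $F_2$. We replace $F_2$ by $\frac12(F_2-SF_2S)$ and $w$ by $w+SwS$. Then $S$ anticommutes with $F_2$ and commutes with $w$. Let
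$$
\mathcal N:=\{T\in\Adj(\G)\mid [F_2,T]\equiv0,\ (1-F_2^2)T\equiv0\}.
$$
This C$^*$-algebra contains $J$ and $\Comp(\G)$.

\emph{Step 1: an equivariant cut-off on $\G$.}
By (M1), there is an even equivariant adjointable isometry $J\to\Hg_J$. It induces an isometry $W\colon\G\to L^2(G,\G')$, where $\G'$ is a countable sum of copies of $\G$ and $\G^\op$. Choose an even strictly positive $c\in\Comp(\G)$. Let $\tilde c$ act on $L^2(G,\G')$ by $g(c)$ at the point $g$, on each copy. It is equivariant and has dense range. Hence so does $h_0:=W^*\tilde cW$, whose range has the same closure as that of $W^*\tilde c^{1/2}$.

For $j\in J$, the operator $Wj$ is a norm limit of sums of operators $\eta\mapsto f\otimes j'\eta$, with $f\in C_c(G)$, $j'\in J$, and values in a single copy. Composing one of these with $\tilde c$ gives the operator defined by the function $g\mapsto f(g)g(c)j'$ in $C_c(G,\Comp(\G))$. That operator is compact. So $h_0J\subset\Comp(\G)$. Put
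$$
h:=w(h_0+Sh_0S)w.
$$
This operator is even, equivariant and positive, has dense range, and commutes with $S$. Since $wA\subset J$, both $hA$ and $hJ$ consist of compact operators.

\emph{Step 2: a partition of unity.}
Fix a total sequence $(a_i)$ of homogeneous elements of $A$ and an even strictly positive $j_0\in J$. The convexity argument in $J$ yields positive contractions $w_n=f_n(w)$, with $f_n(0)=0$, such that
$$
\norm{[w_n,a_i]}\le2^{-n}\quad(i\le n),\qquad\norm{(1-w_n)j_0}\le2^{-n}.
$$
Next let $u=f(h)$, where $0\le f\le1$ vanishes near $0$. The operators
\begin{gather}
[u,j_0],\quad[u,a_i],\quad[u,w_ma_i],\label{eq:first}\\
[F_2,(1-u)w_ma_i],\quad(1-F_2^2)(1-u)w_ma_i\label{eq:second}
\end{gather}
are compact and tend to $0$ pointwise as $f$ increases to $1$. So the convexity argument yields an increasing sequence $u_n$ of such functions of $h$, tending to $1$ pointwise, for which \eqref{eq:first} and \eqref{eq:second} are as small as we like for $i,m\le n+1$. Put $u_0:=0$ and $d_n:=(u_n-u_{n-1})^{1/2}$. We arrange that \eqref{eq:second} has norm at most $2^{-n}$ for $u=u_n$ and $i,m\le n+1$. We also arrange that, for $n\ge2$, the commutators of $d_n$ with $j_0$, $a_i$ and $w_na_i$ have norm at most $2^{-n}$ for $i\le n$. Define
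$$
N:=\sum_nd_nw_nd_n,\qquad M:=1-N.
$$
The series converges strictly. Its sum is an even equivariant positive contraction that commutes with $S$. We claim that
\begin{equation}\label{eq:N}
MJ\subset\Comp(\G),\qquad[N,a]\equiv0,\qquad Na\in\mathcal N\qquad\text{for all }a\in A.
\end{equation}
In the following congruences, the termwise differences are compact and have summable norms:
\begin{gather*}
Mj_0\equiv\sum d_n(1-w_n)j_0d_n\equiv0,\\
Na_i\equiv\sum d_nw_na_id_n\equiv a_iN,\qquad Na_i\equiv\sum d_n^2w_na_i.
\end{gather*}
Since $d_n^2=(1-u_{n-1})-(1-u_n)$, the bounds on \eqref{eq:second} show that the last sum lies in $\mathcal N$. This proves \eqref{eq:N}.

We have $N^ka_1'\cdots a_k'\equiv Na_1'\cdots Na_k'$, and such products $a_1'\cdots a_k'$ span a dense subspace of $A$. Hence $f(N)a\in\mathcal N$ for every continuous $f$ with $f(0)=0$.

\emph{Step 3: the product.}
Let
$$Q:=N^{1/4}F_2N^{1/4},\qquad \Phi:=M^{1/2}S+Q.$$
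This operator $\Phi$ is odd, self-adjoint and equivariant. Since $MJ\subset\Comp(\G)$, we have $(\Phi-F_2)J\subset\Comp(\G)$. So $\Phi$ is an $F$-connection. Let $a\in A$ be homogeneous of degree $\partial a$ and let $f$ be continuous. Moving $F_2$ past elements of $\mathcal N$ gives
$$
Qf(N)a\equiv(-1)^{\partial a}N^{1/2}f(N)aF_2,\qquad aQ\equiv F_2N^{1/2}a\,(-1)^{\partial a}\equiv N^{1/2}aF_2.
$$
It follows that $[Q,a]\equiv0$, $[M^{1/2},Q]a\equiv0$, and $Q^2a\equiv NaF_2^2\equiv Na$. Moreover, $[M^{1/2}S,a]\equiv M^{1/2}[S,a]\equiv0$ because $[S,a]\in J$. Hence $[\Phi,a]\equiv0$ and
$$
\Phi^2a=\bigl(M+Q^2+S[M^{1/2},Q]\bigr)a\equiv a.
$$
Finally, $[S,\Phi]=2M^{1/2}\ge0$. These are the conditions that characterize the Kasparov product \cite{Kasparov}.
\end{proof}

\section{Almost proper algebras}

Let $\K^+$ and $\K^-$ be trivially graded Hilbert $C[0,1]$-modules with $G$-actions, with $\K^+$ full. We denote their fibers by $\K^\pm_t$. Then $\K^\pm\otimes A$ are Hilbert $A,A[0,1]$-bimodules. We call $A$ \emph{almost proper} if there are such modules and an even equivariant adjointable operator $V\colon\K^+\otimes A\to\K^-\otimes A$ with the following properties:
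\begin{enumerate}[(i)]
\item $Va-aV$, $(1-V^*V)a$ and $(1-VV^*)a$ are compact for all $a\in A$;
\item $\K_0^+=\C$ is the trivial representation and $\K_0^-=0$;
\item $\K^+_1\otimes A$ is square-integrable;
\item $\K^-\otimes A$ is tame.
\end{enumerate}
Condition (i) holds if there is an operator $F\colon\K^+\to\K^-$, unitary modulo compact operators, such that $(V-F\otimes1)a$ and $a(V-F\otimes1)$ are compact for all $a$. Here $F$ need not be equivariant.

Proper algebras are almost proper: take $\K^+=C[0,1]$ and $\K^-=0$. If $A$ is almost proper, then so is $A\otimes D$ for any $D$: use $V\otimes1$ and $w\otimes1$.

\begin{theorem}\label{the:main}
Let $A$ be separable and almost proper, and let $B$ be $\sigma$-unital. Then $KK^G_{s,L}(A,B)\to KK^G(A,B)$ is bijective for every $L$. Hence there are natural bijections
$$
KK^G(A,B)\cong[\Comp(L)\otimes\chi A,\Comp(\Hg_B)]
$$
and, if $A$, $B$ and $L$ are trivially graded,
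$$
KK^G(A,B)\cong[\qq A,\Comp_G\otimes B]\cong[\Comp(L)\otimes\qq A,\Comp_G\otimes B].
$$
\end{theorem}

\begin{proof}
Let $\E^\pm:=\K^\pm\otimes A$ and $P:=\Comp(\E^+)=\Comp(\K^+)\otimes A$. The fiber of $P$ at $0$ is $A$. Its fiber $P_1$ at $1$ is proper by (iii). We shall pull back triples over $P$ to triples over $A$, and then apply (M2) to $P_1$.

By functional calculus we may assume $\norm V\le1$. Then
$$
\iota:=\begin{pmatrix}(1-V^*V)^{1/2}\\V\end{pmatrix}\colon\E^+\to\E^+\oplus\E^-
$$
is an equivariant isometry. By (i), $\iota a\iota^*-0\oplus a$ is compact. Let $\RR_0$ be the Hilbert $P$-module $\Comp(\E^+,\E^-)$. Since $\E^+$ is full, $\Comp(P\oplus\RR_0)=\Comp(\E^+\oplus\E^-)$. In particular, $\RR_0$ is tame.

Let $\RR:=\RR_0\oplus\RR_0^\op$, viewed as the graded tensor product of $\C\oplus\C^\op$ with $\RR_0$. Let $\pi_0$ be the action of $A$ on the second factor and $S$ the flip on the first. Then $(\RR,\pi_0,S)$ is a degenerate Kasparov triple. Replacing the action on the summand $P\oplus\RR_0$ by $\iota a\iota^*$, we get an equivariant homomorphism $\pi\colon A\to\Adj(P\oplus\RR)$ with
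\begin{equation}\label{eq:pi}
\pi(a)=0\oplus\pi_0(a)+k(a),\qquad k(a)\in\Comp(P\oplus\RR).
\end{equation}

Now let $z=(\F,\rho,F)$ be a Kasparov triple for $P,B'$, where $B'$ is $\sigma$-unital. We do not assume that $\rho$ is essential. Let $\G$ and $\Phi$ be given by Proposition~\ref{pro:product} for $(\RR,\pi_0,S)$ and $z$. The algebra $\Comp(P\oplus\RR)+0\oplus\Adj(\RR)$ acts on $\F\oplus\G$ by $\rho$, by $T\mapsto T\otimes1$, and by the operators $\eta\mapsto\xi\otimes\eta$, $\xi\in\RR$, and their adjoints. By \eqref{eq:pi}, $\pi$ therefore defines an action of $A$ on $\F\oplus\G$.

The operator $F\oplus\Phi$ satisfies the relations of a Kasparov triple with respect to $k(a)$ because $\Phi$ is an $F$-connection. It satisfies them with respect to $0\oplus\pi_0(a)$ by Proposition~\ref{pro:product}. So $(\F\oplus\G,\pi,F\oplus\Phi)$ is a Kasparov triple for $A,B'$. We double the block $\Phi$ and obtain a triple $\Theta(z)$ on $\F\oplus\G\oplus\G^\op$.

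We need two properties of this construction. First, $\Theta(z)$ is $L$-special if $z$ is, because $\G\subset\Hg_{B'}$. Secondly, suppose that $B'=B[0,1]$. Then the fiber of $\Theta(z)$ at a point is $L$-special if that of $z$ is. If the fiber of $z$ is a triple $y$ for $A,B$, composed with the evaluation $P\to A$ at $0$, then the fiber of $\Theta(z)$ is $y$ itself. Indeed, by (ii) the fiber of $\G$ vanishes, and $\pi(a)$ becomes the given action of $a$.

For a triple $y=(\E,\phi,F)$ for $A,B$, put
$$
\Sigma y:=(\K^+\otimes\E,\ \id\otimes\phi,\ 1\otimes F).
$$
This is a triple for $P,B[0,1]$. It is $L$-special if $y$ is, since $\K^+\otimes\Hg_B$ is square-integrable. Its fiber at $0$ is $y$ composed with $P\to A$. Its fiber at $1$ comes from a triple $\Sigma_1y$ for $P_1,B$, whose class depends only on the class of $y$.

By (M2), $\Sigma_1y$ is homotopic to a special triple for $P_1,B$. Pull this homotopy back to $P$, concatenate it with $\Sigma y$, and apply $\Theta$. The result is a homotopy from $y$ to a special triple. This proves surjectivity.

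Let $y_0$ and $y_1$ be $L$-special and homotopic. By (M2), there is an $L$-special homotopy from $\Sigma_1y_0$ to $\Sigma_1y_1$. Concatenate $\Sigma y_0$, the pull-back of this homotopy, and the reverse of $\Sigma y_1$. Applying $\Theta$ gives an $L$-special homotopy from $y_0$ to $y_1$. This proves injectivity. The remaining assertions follow from (M3).
\end{proof}

\begin{corollary}\label{cor:stabilizing}
If $\Comp(H)$ is almost proper, then $H$ is stabilizing. In particular,
$$
KK^G(A,B)\cong[\qq(\Comp(H)\otimes A),\Comp_G\otimes B]
$$
for all trivially graded separable $A$ and $\sigma$-unital $B$.
\end{corollary}

\section{Necessary conditions}

Let $H$ be weakly stabilizing. Then the Morita equivalence $[H]\in KK^G(\Comp(H),\C)$ is represented by a special triple $(\E,\phi,F)$. Here $\E$ is a subrepresentation of a multiple of $L^2G$. Its essential part is $H\otimes\E_0$, where $\E_0:=\bar H\otimes_\phi\E$.

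\begin{proposition}\label{pro:mixing}
Weakly stabilizing representations are mixing.
\end{proposition}

\begin{proof}
Otherwise there are $\xi\in H$ and $g_n\to\infty$ such that $g_n\xi$ converges weakly to some $\xi'\ne0$. Let $e=\lvert\xi\rangle\langle\xi\rvert$ and $e'=\lvert\xi'\rangle\langle\xi'\rvert$. Then $\phi(g_n(e))\to\phi(e')$ weakly. On the other hand, $[F,\phi(g_n(e))]=g_n([F,\phi(e)])$ tends to $0$ weakly, because $[F,\phi(e)]$ is compact and $\E$ is mixing. So $F$ commutes with $\phi(e')$.

Forget the group action and restrict the triple to $\C e'\cong\C$. It becomes degenerate. But the restriction of $[H]$ has index $1$, a contradiction.
\end{proof}

\begin{theorem}\label{the:T}
If $G$ has property~\textup{(T)}, then a representation is stabilizing iff it is weakly stabilizing iff it is square-integrable.
\end{theorem}

\begin{proof}
Let $H$ be weakly stabilizing. The product $[\bar H]\otimes[H]=1\in KK^G(\C,\C)$ is represented by a triple on $\E_0$. A triple for $\C,\C$ defines a class in $KK(C^*G,\C)$, which we pair with the Kazhdan projection in $C^*G$. This pairing is $1$ for the unit class. It is $0$ for a triple without invariant vectors. So $\E_0$ has an invariant unit vector, and $H\subset H\otimes\E_0\subset\E$ is square-integrable. The converse is (M2).
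\end{proof}

The next result explains why the proof of Theorem~\ref{the:main} has to change the Hilbert module. Bhattacharjee and Forough \cite[Section 3]{BF} observe that $A$ is proper if the modules of all essential triples are direct summands of $\Hg_B$. We use only the condition on the operator.

\begin{theorem}\label{the:AE}
Let $A$ be separable and trivially graded. Then $A$ is proper iff the operator of every essential Kasparov triple for $A,B$, with $B$ separable, has an equivariant compact perturbation.
\end{theorem}

\begin{proof}
One direction is (M2). For the other, let $C_1\subset C_2\subset\cdots$ be compact symmetric neighborhoods of $1$ whose interiors cover $G$. Choose $\chi_n\in C_c(G)$ with
$$
0\le\chi_n\le1,\qquad\chi_n|_{C_1}=1,\qquad\sup_{g\in C_n}\norm{g\chi_n-\chi_n}_\infty\le1/n.
$$
For instance, average $n$ cut-off functions, each equal to $1$ on $C_n$ times the support of the preceding one.

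Let $\omega$ be the Poisson point process on $G$ with intensity $s_n\,dg$, where $s_n>0$ and $s_n\abs{\operatorname{supp}\chi_n}\le1/2$. The group acts on its probability space $\Omega_n$, preserving the measure. Define
$$
U_n(\omega):=\exp\Bigl(i\pi\sup_{x\in\omega}\chi_n(x)\Bigr),\qquad Z_n(\omega):=\#(\omega\cap C_1)-s_n\abs{C_1},
$$
counting points with multiplicity. The translates of $U_n$ generate a separable unital subalgebra $D_n\subset L^\infty(\Omega_n)$ with continuous action. We have $\norm{gU_n-U_n}\le\pi/n$ for $g\in C_n$.

Integration against the compensated process is a bounded equivariant map $L^2G\to L^2(\Omega_n)$. It sends the square-integrable vector $1_{C_1}$ to $Z_n$. So $Z_n$ is square-integrable.

If $\omega$ meets $C_1$, then $U_n=-1$. Also, $U_n=1$ with probability at least $1/2$. Hence
$$
\abs{\mathbb E(Z_nU_n)}=s_n\abs{C_1}\,\abs{1+\mathbb EU_n}\ge s_n\abs{C_1}\ge\tfrac12\mathbb E\abs{Z_n}.
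$$
Thus $\ell_n(d):=\mathbb E(Z_nd)/\mathbb E(Z_nU_n)$ is a functional on $D_n$ with $\norm{\ell_n}\le2$ and $\ell_n(U_n)=1$.

Let $B:=\bigoplus_nD_n\otimes A$ be the $c_0$-sum, with $A$ acting on the second factors. The unitary multiplier $(U_n\otimes1)_n$ defines an essential Kasparov triple on $B\oplus B^\op$. An equivariant compact perturbation provides invariant multipliers $U_n'$ of $D_n\otimes A$ with
$$\norm{(1\otimes a)(U_n'-U_n\otimes1)}\to0\qquad\text{for all }a\in A.$$
Let $x_n:=(\ell_n\otimes\id)(U_n')$, a multiplier of $A$. Then $ax_n\to a$.

Fix $b\in A$ and view $U_n'(1\otimes b)$ as an element of the Hilbert module $L^2(\Omega_n)\otimes A$. Since $U_n'$ is invariant, the function $g\mapsto g(x_n)b$ is a scalar multiple of $(\Gamma_{Z_n}\otimes1)(U_n'(1\otimes b))$. Hence it lies in $L^2(G,A)$, and so does $g\mapsto g(a)g(x_n)b$. This says that $(ax_n)^*$ is square-integrable. These elements are dense in $A$.
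\end{proof}

\section{The automorphism group of a tree}

Let $\mathcal T$ be a regular tree of finite degree at least $3$, and let $G$ be its full automorphism group. An oriented edge $e=(x,y)$ divides $\mathcal T$ into the half-tree \emph{behind} $e$, which contains $x$, and the half-tree \emph{in front of} $e$. Let $\bar e$ be the opposite edge. We fix a vertex $o$ and call $e$ \emph{outward} if $o$ is behind it. Let $\ell^2E$ be the representation spanned by unit vectors $\delta_e=-\delta_{\bar e}$ that are orthogonal for different geometric edges. It is square-integrable.

We recall the deformation of Julg and Valette \cite{JV} and Pytlik and Szwarc \cite{PS}. For $0\le z<1$, let $\K_z$ be spanned by unit vectors $\zeta_x$, permuted by $G$, with $\ip{\zeta_x}{\zeta_y}=z^{d(x,y)}$. For $e=(x,y)$, put
$$
\omega_e:=(1-z^2)^{-1/2}(\zeta_y-z\zeta_x),\qquad\text{so that}\qquad\omega_{\bar e}=(1-z^2)^{1/2}\zeta_x-z\omega_e.
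$$
The unit vector $\omega_e$ is orthogonal to $\zeta_{x'}$ for every $x'$ behind $e$. Hence $\zeta_o$ and the $\omega_e$ for outward $e$ form an orthonormal basis. Use it to identify all $\K_z$ with one Hilbert space. Every $\zeta_x$ and every $\omega_e$ is a finite combination of basis vectors, with coefficients that extend continuously to $z=1$.

So we get a continuous family of representations $\K_z$ for $0\le z\le1$. At $z=0$ we have the square-integrable representation on the vertices, and $\K_1=\C\oplus\ell^2E$. Define $F\colon\K_z\to\ell^2E$ by $F\zeta_o=0$ and $F\omega_e=\delta_e$ for outward $e$. It is unitary up to a rank one operator, and it is equivariant for $z=1$.

\begin{theorem}\label{the:tree}
For a representation $H$ of $G=\operatorname{Aut}(\mathcal T)$, the following are equivalent: $H$ is mixing; $\Comp(H)$ is almost proper; $H$ is stabilizing; $H$ is weakly stabilizing.
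\end{theorem}

\begin{proof}
By Corollary~\ref{cor:stabilizing} and Proposition~\ref{pro:mixing}, it suffices to show that $\Comp(H)$ is almost proper if $H$ is mixing.

Let $U_e$ be the compact subgroup that fixes the half-tree behind $e$ pointwise. Let $Q_e$ be the projection onto its fixed vectors in $H$. The groups $U_e$ and $U_{\bar e}$ commute. So
$$
R_e:=Q_e(1-Q_{\bar e})
$$
is a projection, and $R_eR_{\bar e}=0$.

Let $e,e'$ be different geometric edges, with orientations. If one of them lies behind the other, then $\omega_e\perp\omega_{e'}$. Otherwise, each lies in front of the other. Then $U_{\bar e'}\subset U_e$, so that $Q_e\le Q_{\bar e'}$ and $R_eR_{e'}=0$. Thus the subspaces $\omega_e\otimes R_eH$ of $\K_z\otimes H$ are mutually orthogonal, for all oriented edges. Hence
$$
V_z^*(\delta_e\otimes\xi):=\omega_e\otimes R_e\xi-\omega_{\bar e}\otimes R_{\bar e}\xi
$$
defines an equivariant contraction $V_z\colon\K_z\otimes H\to\ell^2E\otimes H$.

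We compare $V_z$ with $F\otimes1$. Let $\xi$ have an open stabilizer; such vectors are dense. For all but finitely many outward edges $e$, we have $Q_e\xi=\xi$. For these, $R_{\bar e}\xi=0$ and $R_e\xi=\xi-Q_{\bar e}\xi$. So, up to finitely many finite rank terms that are continuous in $z$, the operators $(V_z-F\otimes1)|_\xi$ and $(V_z^*-F^*\otimes1)|_\xi$ are
$$
\omega_e\mapsto-\delta_e\otimes Q_{\bar e}\xi\qquad\text{and}\qquad\delta_e\mapsto-\omega_e\otimes Q_{\bar e}\xi\qquad(e\text{ outward}).
$$
Now $\norm{Q_{\bar e}\xi}^2=\int_{U_{\bar e}}\ip{\xi}{g\xi}\,dg$ for the normalized Haar measure. As the outward edge $e$ goes to infinity, so does the size of the orbit $U_{\bar e}\cdot o$. Hence the measure of $U_{\bar e}\cap C$ tends to $0$ for each compact $C\subset G$. Since $H$ is mixing, $Q_{\bar e}\xi\to0$. Therefore, $(V_z-F\otimes1)a$ and $a(V_z-F\otimes1)$ are norm continuous families of compact operators for $a\in\Comp(H)$.

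Now concatenate three paths. The first is $V_z$, from $z=0$ to $z=1$. The second is the straight line from $V_1$ to the equivariant operator $F\otimes1$ on $\K_1\otimes H$. The third keeps this operator and contracts the two copies of $\ell^2E$ to zero, using sections that vanish at the end point. After reversing the parameter, we have (i)--(iii), with $\K^-=C_0((0,1],\ell^2E)$. Condition (iv) follows from Lemma~\ref{lem:tame}, after multiplying $w$ by the coordinate function.
\end{proof}

For $z<1$ close to $1$, the representation $\K_z$ is mixing and not tempered. So it is stabilizing although it is not even weakly contained in $L^2G$.

\section{Almost invariant vectors}

Let $G$ be arbitrary again. In this section, $\K$ is a representation with unit vectors $\zeta_n$ such that
\begin{equation}\label{eq:zeta}
\norm{\zeta_{n+1}-\zeta_n}\to0,\qquad\norm{g\zeta_n-\zeta_n}\to0\ \text{uniformly on compact sets.}
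\end{equation}
Let $p_n$ be the projection onto $\C\zeta_n$.

\begin{lemma}\label{lem:shift}
Let $\K\otimes H$ be tame. Suppose that there are equivariant self-adjoint contractions $S_n$ on $\K\otimes H$ such that, for each $\xi\in H$, the operators $(S_n-p_n\otimes1)|_\xi$ are compact and tend to $0$ in norm. Then $\Comp(H)$ is almost proper.
\end{lemma}

\begin{proof}
We may assume $\norm{\zeta_{n+1}-\zeta_n}\le1$. Interpolate linearly to get $S_\tau$ and, after normalizing, $\zeta_\tau$ and $p_\tau$ for $\tau\in[1,\infty)$. The hypotheses persist. We use $[1,\infty]$ as parameter interval. Let $(\delta_j)_{j\ge0}$ be the basis of $\ell^2\N$, with matrix units $e_{ij}$, and put $e_{-1,0}:=0$. Define
$$
\K^-:=C_0([1,\infty),\K\otimes\ell^2\N),\qquad\K^+:=\K^-+\C\cdot(\zeta_\tau\otimes\delta_0)_\tau.
$$
By \eqref{eq:zeta}, $G$ acts continuously on $\K^+$, and the fibers at $\infty$ are $\K^+_\infty=\C$ and $\K^-_\infty=0$. Put
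$$
F_\tau:=1+\sum_jp_{\tau+j}\otimes(e_{j-1,j}-e_{jj}),\qquad V_\tau:=1+\sum_jS_{\tau+j}\otimes(e_{j-1,j}-e_{jj}).
$$
Since $F_\tau(\zeta_\tau\otimes\delta_0)=0$, the family $F$ is an adjointable operator $\K^+\to\K^-$. The operators $F_\tau F_\tau^*-1$ and $F_\tau^*F_\tau-1+p_\tau\otimes e_{00}$ are tridiagonal. Their entries have finite rank and norm at most $\norm{p_{\tau+j+1}-p_{\tau+j}}$. So $F$ is unitary modulo compact operators.

For $a\in\Comp(H)$, the families $(V_\tau-F_\tau\otimes1)a$ and $a(V_\tau-F_\tau\otimes1)$ are compact, norm continuous, and vanish at infinity. Hence $V$ is adjointable and satisfies (i). Conditions (iii) and (iv) follow from the tameness of $\K\otimes H$.
\end{proof}

To find such operators $S_n$, consider a unit vector $\xi\in H$. Suppose that each $v_n:=\zeta_n\otimes\xi$ is square-integrable and that $\Gamma_{v_n}|_\xi$ is compact. Let $m_n$ be the norm of the restriction of $\Gamma_{v_n}|_\xi$ to $\zeta_n^\perp$. We call $\xi$ \emph{good} if, in addition,
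\begin{equation}\label{eq:good}
\inf_{f\in L^2G}\Bigl(\norm{\Gamma_{v_n}^*f-v_n}+(m_n\norm f_2)^{1/2}\Bigr)\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:good}
Condition \eqref{eq:good} holds if $m_n\to0$. It also holds if $(m_n)$ is bounded and $H$ is disjoint from $L^2G$.
\end{lemma}

\begin{proof}
For $f\in C_c(G)$, let $f\xi:=\int f(g)g\xi\,dg$. By \eqref{eq:zeta}, $\norm{\Gamma_{v_n}^*f-v_n}\to\norm{f\xi-\xi}$. In the first case, let $f$ run through an approximate identity.

In the second case, the closure of $\{(f,f\xi)\}$ is an invariant subspace of $L^2G\oplus H$. By disjointness, it is the sum of its two projections. So it contains $(0,\xi)$. Thus $\norm f_2$ and $\norm{f\xi-\xi}$ can be made small simultaneously.
\end{proof}

\begin{proposition}\label{pro:good}
Let $H=\int^\oplus H_x\,d\mu(x)$ for a probability measure $\mu$. Let $(\xi_x)$ be a measurable field of good cyclic vectors. If $\K\otimes H$ is tame, then $\Comp(H)$ is almost proper.
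\end{proposition}

\begin{proof}
Fix $x$ and $n$, and write $\xi=\xi_x$ and $\Gamma=\Gamma_{\zeta_n\otimes\xi}$. For $\lambda>0$, put $S:=\Gamma^*\Gamma(\lambda+\Gamma^*\Gamma)^{-1}$. This is an equivariant positive contraction, and $S|_\xi$ is compact. The inequality $\sqrt s/(\lambda+s)\le1/(2\sqrt\lambda)$ gives
$$
\norm{(1-S)v_n}\le\norm{\Gamma^*f-v_n}+\tfrac12\sqrt\lambda\norm f_2,\qquad\norm{S(\eta\otimes\xi)}\le\frac{m_n}{2\sqrt\lambda}\norm\eta
$$
for $\eta\perp\zeta_n$. Optimizing in $\lambda$ and $f$, we see that $\inf_\lambda\norm{(S-p_n\otimes1)|_\xi}$ is at most the expression in \eqref{eq:good}.

Choose a rational $\lambda$, measurably in $x$, that comes within $1/n$ of this infimum. Let $S_n$ be the direct integral of the resulting operators. Consider the vectors $\xi'\in H$ for which $(S_n-p_n\otimes1)|_{\xi'}$ is compact and tends to $0$. By dominated convergence, they include $\int^\oplus u(x)\xi_x\,d\mu(x)$ for all $u\in L^\infty(\mu)$. For compactness, this argument is applied to the norms on the complements of an exhausting sequence of finite dimensional subspaces of $\K$.

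These vectors form a closed subspace. It is invariant because $S_n$ is equivariant and $\norm{g(p_n)-p_n}\to0$. So it is all of $H$, and Lemma~\ref{lem:shift} applies.
\end{proof}

By the theorem of Iva\v sev-Musatov, in the form proved by K\"orner \cite{Korner}, there is a singular probability measure $\mu$ on the circle with $\abs{\hat\mu(k)}\le C\abs k^{-1/2}$ for $k\ne0$.

\begin{corollary}\label{cor:Z}
For such a measure, the representation $L^2(\mu)$ of $\Z$ is stabilizing, although it is disjoint from $\ell^2\Z$.
\end{corollary}

\begin{proof}
Take $\K=\ell^2\Z$, $\zeta_n=n^{-1/2}1_{\{1,\dots,n\}}$ and $\xi=1$. Lemma~\ref{lem:tame} and its proof give tameness, square-integrability and compactness. For a unit vector $\eta\perp\zeta_n$, the coefficients $c(k)=\ip{k\zeta_n}{\eta}$ satisfy $\abs{c(k)}^2\le2\abs k/n$ and $\sum\abs{c(k)}^2\le n$. Splitting the sum at $\abs k=n$ gives $\sum\abs{\hat\mu(k)c(k)}^2\le5C^2$. So $(m_n)$ is bounded. Apply Lemma~\ref{lem:good}, Proposition~\ref{pro:good} and Corollary~\ref{cor:stabilizing}.
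\end{proof}

\section{Simple Lie groups}

Let $G$ be a connected non-compact simple Lie group with finite center. It has property~(T) unless it is locally isomorphic to $SO(n,1)$ or $SU(n,1)$ \cite{BHV}. A representation of $G$ is mixing iff it has no non-zero invariant vector \cite{HM}.

\begin{theorem}\label{the:Lie}
Let $G$ be as above and let $H$ be a representation.
\begin{enumerate}[\upshape(a)]
\item If $G$ has property~\textup{(T)}, then $H$ is stabilizing iff it is weakly stabilizing iff it is square-integrable.
\item If $G$ does not have property~\textup{(T)}, then every tempered $H$ is stabilizing.
\item If $G$ does not have property~\textup{(T)}, then $H$ is weakly stabilizing iff it has no non-zero invariant vector.
\end{enumerate}
\end{theorem}

Part (a) is Theorem~\ref{the:T}. From now on, $G$ does not have property~(T). Let $K$ be a maximal compact subgroup and $X=G/K$, with base point $o$. Let $(a_r)$ be the one-parameter group of translations along a geodesic through $o$, with $d(o,a_ro)=\abs r$. Put $r(g):=d(o,go)$. The letter $C$ denotes constants independent of $r$, $t$, $n$ and $R$.

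\subsection{Tempered representations}
We use the following facts; see \cite[Chapters VII and VIII]{Knapp} unless another source is given.
\begin{enumerate}
\item[(H1)] In polar coordinates, Haar measure has a radial density that is at most $Ce^{2\rho r}$, and at least $C^{-1}e^{2\rho r}$ for $r\ge1$. Harish-Chandra's function satisfies $\Xi(a_r)\le C(1+r)e^{-\rho r}$ and $\int_K\Xi(gkh)\,dk=\Xi(g)\Xi(h)$. Convolution with a $K$-bi-invariant $u\ge0$ has norm at most $\int u\,\Xi$ on $L^2G$ \cite{Herz}.
\item[(H2)] Coefficients of $K$-finite vectors in tempered representations are bounded by multiples of $\Xi$ \cite{CHH}.
\item[(H3)] An irreducible representation has a $K$-type of multiplicity one \cite{Vogan}. Let $\Psi(r)$ be the compression of $a_r$ to it. If the representation is tempered, Harish-Chandra's expansion and (H2) give
$$
e^{\rho r}\Psi(r)=\sum_je^{i\nu_jr}(A_j+rB_j)+O(e^{-\epsilon r})\qquad(r\ge1),
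$$
with $\epsilon>0$, finitely many distinct real $\nu_j$, and matrices $A_j,B_j$.
\end{enumerate}

Realize $X$ as the unit ball in $\R^N$, in the Klein model, or in $\C^N$. Then $K$ acts linearly, and transitively on the unit sphere, which has positive dimension. We normalize the metric so that
$$\cosh^2d(z,z')=\frac{\abs{1-\ip z{z'}}^2}{(1-\abs z^2)(1-\abs{z'}^2)}.$$
Put $\psi_t(g):=(\cosh r(g))^{-2t}$. Then
\begin{equation}\label{eq:psi}
\psi_t(g^{-1}h)=\psi_t(g)\psi_t(h)\abs{1-\ip{go}{ho}}^{-2t}.
\end{equation}
The power series of $(1-s)^{-t}$ has positive coefficients, so $\psi_t$ is positive definite, as is well known \cite{FH}. Let $(\K_t,\zeta^t)$ be its cyclic representation.

\begin{lemma}\label{lem:shell}
For $0<t\le1/16$, $r\ge0$ and unit vectors $\eta\perp\zeta^t$, we have
$$
\int_K\abs{\ip{ka_r\zeta^t}{\eta}}^2\,dk\le Ct\,\psi_t(a_r)^2.
$$
\end{lemma}

\begin{proof}
We may replace $ka_r\zeta^t$ by $ka_r\zeta^t-\psi_t(a_r)\zeta^t$. Let $z=a_ro$. By \eqref{eq:psi}, the Gram kernel of these vectors is $\psi_t(a_r)^2(\abs{1-\ip{kz}{k'z}}^{-2t}-1)$. For $0<s\le2$ we have $\abs{s^{-2t}-1}\le Cts^{-1/4}$. If $b$ is a unit vector in the direction of $z$, then
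$$
\abs{1-\ip{kz}z}\ge\tfrac12\abs{1-\ip{kb}b}\ge\tfrac14\abs{kb-b}^2.
$$
The function $\abs{kb-b}^{-1/2}$ is integrable over $K$. So Schur's test gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:Lie}\textup{(b)}]
Let $\K:=\bigoplus_{j\ge16}\K_{1/j}$. Join consecutive cyclic vectors by the arcs
$$\cos\vartheta\cdot\zeta^{1/j}+\sin\vartheta\cdot\zeta^{1/(j+1)},\qquad0\le\vartheta\le\pi/2.$$
Choose points $\zeta_n$ that run along this path to infinity with $\norm{\zeta_{n+1}-\zeta_n}\to0$. If $\zeta_n$ lies on the $j$th arc, put $t=t_n:=1/(j+1)$. Then
\begin{equation}\label{eq:estimates}
\norm{g\zeta_n-\zeta_n}^2\le Ct\,r(g),\qquad\int_K\abs{\ip{ka_r\zeta_n}{\eta}}^2\,dk\le Ct\,e^{-2tr}
\end{equation}
for unit vectors $\eta\perp\zeta_n$. The first estimate follows from $\psi_s(a_r)\ge1-2sr$ and gives \eqref{eq:zeta}. For the second, Lemma~\ref{lem:shell} handles the components of $\eta$ that are orthogonal to both cyclic vectors. The remaining component has coefficient at most $\abs{\psi_{1/j}-\psi_{1/(j+1)}}(a_r)\le Ct^2re^{-2tr}\le Cte^{-tr}$.

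Let $H$ be tempered, and let $\xi,\xi'\in H$ be $K$-finite. The diagonal coefficient of $v=\zeta^s\otimes\xi$ is bounded by a multiple of $\psi_s\Xi$, and $\int\psi_s\Xi^2<\infty$. By (H1), $\Gamma_v^*$ is bounded, so $v$ is square-integrable. By (H2) and Lemma~\ref{lem:shell}, the part of $\Gamma_v|_{\xi'}$ supported in $\{r>R\}$ has squared norm
$$O\Bigl(\int_R^\infty(1+r)^2e^{-4sr}\,dr\Bigr).$$
The remaining part is Hilbert--Schmidt. So $\Gamma_v|_{\xi'}$ is compact. By Lemma~\ref{lem:tame}, $\K\otimes H$ is tame.

Decompose $H$ into irreducible tempered representations. In each, choose a unit vector in the first $K$-type of multiplicity one, for a fixed enumeration of $\hat K$. This can be done measurably. By Proposition~\ref{pro:good}, it suffices to show that these vectors are good.

So let $H$ be irreducible, let $\xi$ be such a vector, and put $\varphi(g)=\ip{g\xi}\xi$. The preceding paragraph gives the required square-integrability and compactness. It remains to check \eqref{eq:good}. We have $\abs{\varphi(ka_rk')}\le\norm{\Psi(r)}$. By Schur orthogonality, the mean of $\abs{\varphi(ka_rk')}^2$ over $K\times K$ is a fixed positive multiple of $\norm{\Psi(r)}_{\mathrm{HS}}^2$. Since $\zeta_n$ is $K$-fixed, \eqref{eq:estimates} yields
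$$
m_n^2\le Ct\int_0^\infty\norm{e^{\rho r}\Psi(r)}^2e^{-2tr}\,dr.
$$
We distinguish three cases in (H3).

If all $A_j$ and $B_j$ vanish, then $m_n\to0$. If all $B_j$ vanish but some $A_j$ does not, then $(m_n)$ is bounded and $\varphi\notin L^2G$. So the irreducible representation $H$ is disjoint from $L^2G$. In both cases Lemma~\ref{lem:good} applies.

If some $B_j\ne0$, then $m_n\le C/t$. For large $R$ we have
$$
I(R):=\int_{r(g)\le R}\abs{\varphi(g)}^2\,dg\ge C^{-1}R^3.
$$
We use a truncated coefficient, as in the asymptotic Schur orthogonality relations \cite{KY}. Let $f:=\varphi\cdot1_{\{r\le R\}}/I(R)$, so that $\norm f_2\le CR^{-3/2}$. The operator $\int_{r\le R}\lvert g\xi\rangle\langle g\xi\rvert\,dg$ commutes with $K$. So it acts on the $K$-type of $\xi$ as a scalar, namely $I(R)$. Thus $\int f(g)g\xi\,dg=\xi$, and
$$
\Gamma_{v_n}^*f-v_n=\int f(g)\,(g\zeta_n-\zeta_n)\otimes g\xi\,dg.
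$$
By \eqref{eq:estimates}, (H2) and (H1), the squared norm of this vector is at most
$$
\frac{CtR}{I(R)^2}\iint_{r(g),r(h)\le R}\Xi(g)\Xi(h)\Xi(g^{-1}h)\,dg\,dh
=\frac{CtR}{I(R)^2}\Bigl(\int_{r\le R}\Xi^2\Bigr)^2\le CtR.
$$
Take $R=t^{-3/4}$. Then $tR\to0$ and $m_n\norm f_2\le Ct^{1/8}\to0$. So \eqref{eq:good} holds.
\end{proof}

\subsection{Representations without invariant vectors}
Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. Give $\mathfrak g$ the multiple of the Cartan inner product that induces our metric on $\mathfrak p=T_oX$. For $g\notin K$, let $\hat g\in\mathfrak p$ be the unit vector pointing from $o$ to $go$. The next lemma says that this direction can be read off from $g\xi$ by bounded operators.

\begin{lemma}\label{lem:direction}
Let $H$ be mixing. There is a $K$-equivariant linear map $b$ from $\mathfrak p$ to the bounded self-adjoint operators on $H$ such that
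$$
\norm{b(Y)g\xi-\ip Y{\hat g}\,g\xi}\to0\quad\text{as }g\to\infty,\qquad\text{for all }Y\in\mathfrak p,\ \xi\in H.
$$
\end{lemma}

\begin{proof}
Write $a_r=\exp(rY_0)$. Let $(X_i)$ be an orthonormal basis of $\mathfrak g$ consisting of eigenvectors of $\ad Y_0$. Let $-\lambda$ be the smallest eigenvalue and $\mathfrak z$ its eigenspace, an abelian subalgebra. Put $\Delta:=-\sum X_i^2$. By \cite{Nelson}, $1+\Delta$ is a bijection on the space $H^\infty$ of smooth vectors. Moreover, $u(1+\Delta)^{-1}$ is bounded for each $u$ of order at most $2$ in the enveloping algebra.

For such $u$, the elements $e^{-2\lambda r}\Ad(a_{-r})u$ converge as $r\to\infty$. The limit $u_\infty$ consists of the quadratic terms with both factors in $\mathfrak z$. In particular, $\Delta_\infty$ is the Laplacian of $\mathfrak z$. Apply the uniformly bounded operators $a_{-r}u(1+\Delta)^{-1}a_r$ to the vectors $e^{-2\lambda r}\Ad(a_{-r})(1+\Delta)\xi$. This shows that
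\begin{equation}\label{eq:limit}
a_{-r}u(1+\Delta)^{-1}a_r\,\Delta_\infty\xi\to u_\infty\xi\qquad\text{for }\xi\in H^\infty.
\end{equation}
The operator $\Delta_\infty$ is essentially self-adjoint on the invariant domain $H^\infty$. Its closure is injective because $\exp\mathfrak z$ has no fixed vectors. So $\Delta_\infty H^\infty$ is dense.

Let
$$q_Y:=\lambda^{-1}\sum_{i,j}\ip{X_i}{[Y,X_j]}X_iX_j,\qquad b'(Y):=q_Y(1+\Delta)^{-1}.$$
The element $q_Y$ is symmetric and depends $K$-equivariantly on $Y$. Since $G$ has real rank one, the compression of $\ad Y$ to $\mathfrak z$ is the scalar $-\lambda\ip Y{Y_0}$. So $(q_Y)_\infty=\ip Y{Y_0}\Delta_\infty$. By \eqref{eq:limit}, $a_{-r}b'(Y)a_r\to\ip Y{Y_0}$ strongly.

The adjoints have the same limit. Indeed,
$$b'(Y)^*-b'(Y)=(1+\Delta)^{-1}[q_Y,\Delta](1+\Delta)^{-1}.$$
The commutator is a sum of products $u'u''$, with $u'$ of order at most $2$ and $u''$ of order at most $1$. Here $(1+\Delta)^{-1}u'$ is bounded and $u''_\infty=0$, so \eqref{eq:limit} applies again.

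Let $b(Y)$ be the real part of $b'(Y)$. The claim follows for $g=a_r$. It follows for $g=ka_rk'$ from $K$-equivariance and the compactness of $K\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:Lie}\textup{(c)}]
Necessity is Proposition~\ref{pro:mixing}. Let $H$ be mixing. Let $C_\tau$ be the proper algebra of $C_0$-sections of the Clifford bundle of $X$. Kasparov's dual Dirac element $\beta\in KK^G(\C,C_\tau)$ is represented by Clifford multiplication $\theta$ with the gradient of $(1+d(o,\cdot)^2)^{1/2}$ \cite{Kasparov}. Its product with the Dirac element $\alpha\in KK^G(C_\tau,\C)$ is $1$ for our groups \cite{Lorentz,JK,HK}.

Let $(Y_i)$ be an orthonormal basis of $\mathfrak p$, and let $c$ denote Clifford multiplication. Define
$$
\theta'(go):=-g\Bigl(\sum_ic(Y_i)\otimes b(Y_i)\Bigr).
$$
This is an odd, invariant, self-adjoint multiplier of $P_0:=C_\tau\otimes\Comp(H)$. If we transport $\theta(go)$ back to $o$ by $g^{-1}$, we get $-r(1+r^2)^{-1/2}c(\widehat{g^{-1}})$, where $r=r(g)$. So Lemma~\ref{lem:direction} gives $(\theta'-\theta\otimes1)a\in P_0$ for $a\in\Comp(H)$. Thus $(P_0,\theta')$ represents $\beta\otimes\id_{\Comp(H)}$.

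This bimodule is tame. To see this, take a $K$-invariant strictly positive $w_0\in\Comp(H)$ and put $w(go):=1\otimes g(w_0)$. It has dense range, and $wa\in P_0$ because $H$ is mixing.

Now tensor with $A$ and double the operator. We obtain a triple for $\Comp(H)\otimes A$ and $P:=P_0\otimes A$ that satisfies the hypotheses of Proposition~\ref{pro:product} and represents $\beta\otimes\id$. Every $y\in KK^G(\Comp(H)\otimes A,B)$ is the product of $\beta\otimes\id$ with a class in $KK^G(P,B)$, namely the product of $\alpha\otimes\id$ and $y$. By Proposition~\ref{pro:product} and doubling, $y$ is represented by a special triple.
\end{proof}

\section{Remaining questions}

Suppose that the conclusion of Theorem~\ref{the:main} holds for $A$. Take $B=A$ and $L=L^2(G\times\Z_2)^\infty$. Then the unit triple is homotopic to a special triple through triples with equivariant operators. The definition of an almost proper algebra asks for a homotopy of this kind, with two further requirements: the modules have the form $\K^\pm\otimes A$, and one of them is tame. We do not know to what extent these can be dropped.

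A concrete test is a complementary series representation of $SL_2(\R)$. It is weakly stabilizing by Theorem~\ref{the:Lie}. Theorem~\ref{the:tree} suggests that it is stabilizing. However, our proof for trees uses the subgroups that fix a half-tree, and these have no analogue in a Lie group.

\begin{thebibliography}{99}
\bibitem{BHV} B.~Bekka, P.~de~la~Harpe and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.
\bibitem{BF} S.~Bhattacharjee and M.~Forough, \emph{Equivariant extensions and Kasparov theory}, arXiv:2612.01892.
\bibitem{Blackadar} B.~Blackadar, \emph{K-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.
\bibitem{CHH} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.
\bibitem{Cuntz} J.~Cuntz, \emph{A new look at KK-theory}, K-Theory 1 (1987), 31--51.
\bibitem{CG} J.~Cuntz and J.~Gabe, \emph{Generalized homomorphisms and KK with extra structures}, arXiv:2404.06840.
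\bibitem{FH} J.~Faraut and K.~Harzallah, \emph{Distances hilbertiennes invariantes sur un espace homog\`ene}, Ann. Inst. Fourier 24 (1974), 171--217.
\bibitem{Herz} C.~Herz, \emph{Sur le ph\'enom\`ene de Kunze--Stein}, C. R. Acad. Sci. Paris S\'er. A 271 (1970), 491--493.
\bibitem{Higson} N.~Higson, \emph{On a technical theorem of Kasparov}, J. Funct. Anal. 73 (1987), 107--112.
\bibitem{HK} N.~Higson and G.~Kasparov, \emph{E-theory and KK-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001), 23--74.
\bibitem{HM} R.~Howe and C.~Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979), 72--96.
\bibitem{JK} P.~Julg and G.~Kasparov, \emph{Operator K-theory for the group $SU(n,1)$}, J. Reine Angew. Math. 463 (1995), 99--152.
\bibitem{JV} P.~Julg and A.~Valette, \emph{K-theoretic amenability for $SL_2(\mathbb Q_p)$, and the action on the associated tree}, J. Funct. Anal. 58 (1984), 194--215.
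\bibitem{Lorentz} G.~Kasparov, \emph{Lorentz groups: K-theory of unitary representations and crossed products}, Dokl. Akad. Nauk SSSR 275 (1984), 541--545.
\bibitem{Kasparov} G.~Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. 91 (1988), 147--201.
\bibitem{KY} D.~Kazhdan and A.~Yom~Din, \emph{On tempered representations}, arXiv:2111.11970.
\bibitem{Knapp} A.~Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.
\bibitem{Korner} T.~W.~K\"orner, \emph{On the theorem of Iva\v sev-Musatov. I}, Ann. Inst. Fourier 27 (1977), no.~3, 97--115.
\bibitem{Meyer} R.~Meyer, \emph{Equivariant Kasparov theory and generalized homomorphisms}, K-Theory 21 (2000), 201--228; arXiv:math/0001094.
\bibitem{Nelson} E.~Nelson, \emph{Analytic vectors}, Ann. of Math. 70 (1959), 572--615.
\bibitem{NV} R.~Nest and C.~Voigt, \emph{Equivariant Poincar\'e duality for quantum group actions}, J. Funct. Anal. 258 (2010), 1466--1503.
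\bibitem{PS} T.~Pytlik and R.~Szwarc, \emph{An analytic family of uniformly bounded representations of free groups}, Acta Math. 157 (1986), 287--309.
\bibitem{Rieffel} M.~Rieffel, \emph{Integrable and proper actions on C$^*$-algebras, and square-integrable representations of groups}, Expo. Math. 22 (2004), 1--53.
\bibitem{Thomsen} K.~Thomsen, \emph{The universal property of equivariant KK-theory}, J. Reine Angew. Math. 504 (1998), 55--71.
\bibitem{Vogan} D.~Vogan, \emph{The algebraic structure of the representation of semisimple Lie groups. I}, Ann. of Math. 109 (1979), 1--60.
\end{thebibliography}

\end{document}
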